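\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\tr}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{X^{p,q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Automorphisms of the LPS graphs]
{The Automorphisms of the Lubotzky--Phillips--Sarnak Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For distinct odd primes $p$ and $q$ with $q>2\sqrt p$, let $\X$ be the Ramanujan
graph of Lubotzky, Phillips and Sarnak. It is a Cayley graph of a group $G$, equal to
$PSL_2(q)$ or $PGL_2(q)$, and a congruence quotient of the tree of $PGL_2(\Q_p)$.
Matrices acting on the tree give it a group of automorphisms $G\rtimes\Sym(4)$.

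We show that this is the full automorphism group for every such $p$ and $q$. We also
show that, for any fixed lattice in $PGL_2(\Q_p)$ arising from a definite quaternion
algebra over $\Q$, only finitely many principal congruence quotients of the tree have
an automorphism that is not induced by a matrix.
\end{abstract}
\maketitle

\section{Introduction}
Let $D$ be a definite quaternion algebra over $\Q$, $p$ a prime at which $D$ splits
and $\cO$ a $\Z[1/p]$-order of $D$. A subgroup $\Gamma$ of finite index in
$\cO^\times/\Z[1/p]^\times$ is a cocompact lattice in $PGL_2(\Q_p)$, and so acts on the
$(p+1)$-regular Bruhat--Tits tree $\tr$. For $N$ prime to $p$, the elements represented
by quaternions that are scalar mod $N\cO$ form the principal congruence subgroup
$\Gamma(N)$. The finite graphs $\Gamma(N)\backslash\tr$ are $p$-adic counterparts of the
modular curves $X(N)$.

Hamilton's quaternions give in this way the Ramanujan graphs $\X$ of Lubotzky, Phillips
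and Sarnak \cite{LPS88} and of Margulis \cite{Mar88}; see also \cite{DSV03}. Endomorphism
rings of supersingular elliptic curves give the components of isogeny graphs with level
structure \cite{CL23}.

An element of $PGL_2(\Q_p)$ that normalises $\Gamma(N)$ induces an automorphism of
$\Gamma(N)\backslash\tr$. Call such automorphisms \emph{modular}. The problem is to decide
whether there are any others. It differs in one important way from the classical problem
for modular curves. Every automorphism of the upper half-plane is given by a matrix, and
exceptional automorphisms of a modular curve are those that fail to lift to it. For the
graphs, lifting is automatic, but $\Aut(\tr)$ is far larger than $PGL_2(\Q_p)$. It even
contains infinite ascending chains of cocompact lattices \cite{BK90}.

Mayo \cite{May23} treated the isogeny graphs without level structure. He showed that, in
characteristic greater than 71, Frobenius gives the only non-trivial symmetry of the
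vertices, provided that the adjacency operator generates the Hecke algebra. The eigenvalues
of $\X$ have large multiplicities, so that approach is not available here. Codogni and Lido
\cite{CL23} describe natural automorphisms of the graphs with level structure. On the
group-theoretic side, Fang, Praeger and Wang \cite{FPW02} restricted the possible shapes
of the automorphism group of a Cayley graph of a simple group. Complete answers are known
for special generating sets, such as minimal sets of transpositions \cite{Fen06}, which
covers $X^{3,5}$, and unions of conjugacy classes \cite{CLX26}. I know of no earlier
determination of $\Aut(\X)$ for infinitely many pairs $p,q$.
\medskip

In the second section, I prove that for any fixed $\Gamma$ all automorphisms of
$\Gamma(N)\backslash\tr$ are modular once $N$ is large enough (Theorem \ref{large}). The
level may be composite. No explicit bound for it is given.

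The remaining sections, which are independent of the second, deal with $\X$ throughout the
usual range $q>2\sqrt p$. In the third, I use the octahedral symmetry of the generators to
reduce the problem to a primitive permutation group containing $PSL_2(q)$. In the fourth,
I identify that group. The outcome (Theorem \ref{main}) is that there are no exceptions:
the stabiliser of a vertex of $\X$ is always $\Sym(4)$.
\medskip

Both proofs depend on the classification of the finite simple groups. The general strategy
of passing to a quotient graph and then using factorisations of simple groups is that of
\cite{FPW02}. The congruence argument of Lemma \ref{arith} is the one by which the girth is
bounded in \cite{LPS88}.

\section{Congruence quotients of large level}

In this section $\Gamma$ is fixed, and \emph{bounded} means bounded independently of $N$.
\medskip

\noindent\underline{Notation:}
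\smallskip

$\Gamma_0$ is a torsion-free subgroup of finite index in $\Gamma$ that lies in the image of
the norm one group $\cO^1$. It is a free group, and each of its non-trivial elements
translates along an axis in $\tr$. Let $m$ be its number of orbits. Orbits are orbits on
vertices unless we say otherwise.

$\Lambda(N)$ is the normaliser of $\Gamma(N)$ in $\Aut(\tr)$. We only consider $N$ large
enough for $\Gamma(N)$ to be torsion-free. The automorphism group of
$\Gamma(N)\backslash\tr$ is then $\Lambda(N)/\Gamma(N)$.

For a directed edge $(x,y)$, $\tr_{(x,y)}$ is the set of vertices closer to $y$ than to $x$.
\medskip

We use the following facts.

\begin{itemize}
\item[(a)] If $M\le\Aut(\tr)$ has finite vertex stabilisers, then $|M_v|$ has no prime
factor greater than $p+1$, and $|M_v:M_v\cap M_w|\le(p+1)^{d(v,w)}$.
\item[(b)] If $R\le\Aut(\tr)$ acts freely on the vertices with $c$ orbits, then a vertex
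stabiliser in the normaliser of $R$ has order at most $(c(p+1))!$. Indeed, the edges leaving
a vertex lie in distinct $R$-orbits, so the stabiliser acts faithfully on the $R$-orbits of
directed edges.
\item[(c)] (Strong approximation, \cite{Wei84}, \cite{Nor87}.) A finitely generated Zariski
dense subgroup of $\cO^1$ has open closure in $\prod_{r\ne p}(\cO\otimes\Z_r)^1$. Two
non-commuting elements $\gamma_1,\gamma_2$ of $\Gamma_0$ generate a non-abelian free group,
which is Zariski dense. Hence $\langle\gamma_1,\gamma_2\rangle\Gamma(N)$ has bounded index
in $\Gamma$.
\item[(d)] (Dickson; see \cite[II.8]{Hup67}.) For a prime $q\ge5$, a subgroup of $PGL_2(q)$
that does not contain $PSL_2(q)$ either lies in a Borel subgroup or is cyclic, dihedral,
$\Alt(4)$, $\Sym(4)$ or $\Alt(5)$.
\end{itemize}

\begin{lemma}\label{short}
For each $\rho\ge0$ there is a constant $C(\rho)$ with the following property. Suppose that
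$M\le\Aut(\tr)$ is normalised by $\Gamma$, contains some $\Gamma(N)$ and has a non-trivial
element moving some vertex by at most $\rho$. Then $M$ has at most $C(\rho)$ orbits.
\end{lemma}

\begin{proof}
Call a directed edge $(x,y)$ \emph{good} if there are $g\in M$ and a neighbour $y'\ne y$ of
$x$ such that
$$ d(x,gx)\le\rho \qquad\mbox{and}\qquad g\tr_{(x,y)}\subset\tr_{(x,y')}. $$
Good edges exist. If the given element $g$ fixes a vertex, take a fixed $x$ with a
neighbour $y$ that is moved. Otherwise take $x$ with $d(x,gx)\le\rho$ and a neighbour $y$
that is not on the path from $x$ to $gx$ or to $g^{-1}x$. The set of good edges is
$\Gamma$-invariant.

In a finite connected graph of minimum degree at least 3, any directed edge can be joined to
any other by a path without backtracking. Apply this to $\Gamma_0\backslash\tr$. We get a
constant $c$, depending only on $\Gamma_0$, such that each directed edge of $\tr$ is the
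last edge of a geodesic of length at most $c$ whose first edge is good.

We construct good edges $e_j$ and sets $Z_j\subset\tr_{e_j}$ of $2^j$ vertices in one
$M$-orbit, lying within $d_j=1+j(c+\rho)$ of the origin of $e_j$. Let $e_0$ be any good edge
and let $Z_0$ consist of its endpoint. Given $e_j=(x,y)$, with $g$ and $y'$ as above, let
$Z_{j+1}$ be the disjoint union $Z_j\cup gZ_j$. It lies in $\tr_{(z,x)}$, where $z$ is a third
neighbour of $x$. For $e_{j+1}$, take the good first edge of a geodesic of length at most $c$
ending in $(z,x)$.

Fix $j$ with $2^j/m>4d_j+1$. Some $\Gamma_0$-orbit contains at least $2^j/m$ vertices of
$Z_j$; let $w$ be one of them. Then more than $4d_j+1$ elements $\gamma\in\Gamma_0$ have
$\gamma w\in Z_j$. Each of them preserves the orbit $Mw$ and moves $w$ by at most $2d_j$.
They cannot all commute, because they would then translate along a common axis by distinct
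integers of absolute value at most $2d_j$.

So $Mw$ is preserved by $\langle\gamma_1,\gamma_2\rangle\Gamma(N)$ for a non-commuting pair
$\gamma_1,\gamma_2$. Up to conjugacy in $\Gamma_0$, the pair lies in a finite set depending
only on $\rho$. By (c), this group has a bounded number of orbits. Thus every vertex is within
a bounded distance of $Mw$, and every $M$-orbit meets a ball of bounded radius about $w$.
\end{proof}

\begin{lemma}\label{bounded}
The index of $\Gamma$ in $\Lambda(N)$ is bounded.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(N)$ and fix a vertex $v$. The index is at most $m|\Lambda_v|$. So
suppose that $N$ runs through a sequence along which $|\Lambda_v|\to\infty$. We discard
finitely many terms whenever this is convenient.

Let $R$ be maximal among the normal subgroups of $\Lambda$ that contain $\Gamma(N)$ and act
freely on the vertices. By (b), its number of orbits tends to infinity. Lemma \ref{short}
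then shows that
\smallskip

\noindent (*) the least distance by which a non-trivial element of $R$ moves a vertex tends
to infinity.
\smallskip

The finite group $A=\Lambda/R$ acts on $R\backslash\tr$ with stabilisers $A_w\cong\Lambda_w$.
By the maximality of $R$, each non-trivial normal subgroup of $A$ meets some $A_w$
non-trivially. Let $L$ be a minimal normal subgroup. By Lemma \ref{short}, it has at most
$C=C(0)$ orbits.
\smallskip

\emph{The centraliser of $L$ is trivial.} If not, it contains the image of some
$\lambda\ne1$ in some $\Lambda_w$. In $R\backslash\tr$, this image fixes an $L$-orbit
pointwise and so moves each vertex by at most $2C$. For each vertex $y$ of $\tr$, choose
$r_y\in R$ with $d(r_y\lambda y,y)\le2C$, taking $r_w=1$. If $y$ and $y'$ are adjacent, then
$r_yr_{y'}^{-1}$ moves $r_{y'}\lambda y'$ by at most $4C+2$, so $r_y=r_{y'}$ by (*). Hence
$\lambda$ moves every vertex by at most $2C$. It therefore fixes every end of $\tr$ and is
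trivial, a contradiction.

It follows that $L=F^k$ for a non-abelian simple group $F$. Among any $C(p+1)+1$ consecutive
directed edges of a geodesic, two are equivalent under the preimage of $L$. So that preimage
contains a translation of bounded length. Raising it to the exponent of $F$ gives a
non-trivial element of $R$, and (*) shows that $|F|\to\infty$. By the classification, only
finitely many simple groups have orders composed of a given finite set of primes. Thus the
largest prime factor $q$ of $|F|$ tends to infinity.
\smallskip

\emph{The Sylow subgroups of $L$.} Let $G$ be the image of $\Gamma_0$ in $A$. Since
$|A:LA_v|\le C$, the prime factors of $|A:L|$ are bounded, by (a). The same is true of
$|A:G|$. For the $A$-orbit of $v$ is a union of at most $m$ orbits of $G$, which have
representatives $w_i$ within distance $m$ of $v$, and
$$ |A:G|=|A_v:G_v|\sum_i|G_v|/|G_{w_i}|, $$
where the sum takes only finitely many values by (a).

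Choose a constant $r_0\ge p+1$ that bounds these prime factors. By (c), after increasing
$r_0$, $G$ is a product of commuting subgroups $G^{(0)}$ and $G^{(r)}$, for the primes
$r>r_0$. Here $|G^{(0)}|$ has no prime factor above $r_0$ and $G^{(r)}$ is a finite quotient
of $SL_2(\Z_r)$. For primes above $r_0$, the Sylow subgroups of $G$ are Sylow subgroups of
$A$ and lie in $L$.

In particular, $q$ is the largest prime factor of $|G|$, and $G^{(r)}=1$ for $r>q$. For
$r<q$, the order of $G^{(r)}$ is prime to $q$. So $G^{(q)}$ contains a Sylow $q$-subgroup of
$L$. It is generated by the conjugates of the image $u$ of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and so lies in $L$.

Now fix a prime $r>\max(r_0,5)$. A Sylow $r$-subgroup $Q$ of $G$ is the product of a Sylow
$r$-subgroup of $G^{(r)}$ and a subgroup central in $Q$, because the other factors have cyclic
Sylow $r$-subgroups. Hence every subgroup of the derived group of $Q$ can be generated by
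4 elements: the first congruence subgroup of $SL_2(\Z_r)$ is uniform of dimension 3, and has
index $r$ in a Sylow pro-$r$ subgroup. The derived group of $C_r\wr C_r$ needs $r-1$
generators. So $C_r\wr C_r$, and with it $\Alt(r^2)$, is not a section of $F$.
\smallskip

\emph{$L$ is $PSL_2(q)$.} By the last statement and the classification, $F$ is of Lie type
and of bounded rank. So $F\le GL_d(\overline{\F}_s)$ with $d$ bounded, where $s$ is its
characteristic. Let $u'$ be a non-trivial projection of $u$ to a factor $F$. It has $q$-power
order and is conjugate to $u'^{\,a^2}$ for all $a$ prime to $q$. If $s\ne q$, it has at least
$(q-1)/2$ distinct eigenvalues, which is impossible. So $s=q$.

As $q>d$, we now have $u^q=1$. The closed normal subgroup of $SL_2(\Z_q)$ generated by
$\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$ is the kernel of reduction mod
$q$. Hence $G^{(q)}$ is a quotient of $SL_2(q)$ and $q^2\nmid|L|$. This forces $k=1$ and
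$F=PSL_2(q)$.
\smallskip

As $L$ has trivial centraliser, $A\le PGL_2(q)$. By (a), the ratio to $|\Lambda_v|$ of the
order of any stabiliser of a vertex or directed edge in $\Lambda$ lies in a fixed finite set.
After passing to a subsequence, there is therefore a prime $l\le p+1$ such that $l^4$ divides
all of these orders. They are prime to $q$, so by (d) all of the stabilisers are cyclic or
dihedral. Each one contains a cyclic subgroup of order $l^3$, and only one. This subgroup is
the same for an edge as for its two ends, so it fixes the whole tree. This contradiction
proves the lemma.
\end{proof}

\begin{theorem}\label{large}
For all but finitely many $N$ prime to $p$, $\Lambda(N)$ is contained in $PGL_2(\Q_p)$. That
is, every automorphism of $\Gamma(N)\backslash\tr$ is modular.
\end{theorem}

\begin{proof}
By Lemma \ref{bounded}, $\Lambda(N)$ normalises a subgroup $\Gamma_1$ of bounded index in
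$\Gamma_0$. There are finitely many such $\Gamma_1$, and by (b) each has finite index in its
normaliser. So there are only finitely many different groups $\Lambda(N)$. It is enough to
show that $\lambda\in PGL_2(\Q_p)$ whenever $\lambda$ normalises a fixed $\Gamma_1$ and
infinitely many $\Gamma(N)$.

Let $\phi$ be the automorphism of $\Gamma_1$ induced by $\lambda$. Let
$\tau(\gamma)\in\Z[1/p]$ be the trace of $\gamma$ in the adjoint representation. We claim that
$\tau\circ\phi=\tau$.

Suppose first that infinitely many primes $q$ divide the levels $N$ in question. For large
$q\mid N$, (c) shows that $\Gamma_1/(\Gamma_1\cap\Gamma(N))$ maps onto $PSL_2(q)$ and has only
one composition factor of that type. So $\phi$ induces an automorphism of $PSL_2(q)$. This is
conjugation by an element of $PGL_2(q)$, whence $\tau(\phi\gamma)\equiv\tau(\gamma)$ mod $q$.
The claim follows.

Otherwise, we may assume that each level divides the next. Then $\phi$ extends to the inverse
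limit of the groups $\Gamma_1/(\Gamma_1\cap\Gamma(N))$. An open subgroup of this limit is a
product of open pro-$r$ subgroups of $(D\otimes\Q_r)^\times/\Q_r^\times$, over the finitely
many $r$ whose exponent in $N$ is unbounded. For any such $r$, $\phi$ induces an automorphism
of the $r$-adic Lie algebra which intertwines the adjoint actions of $\gamma$ and
$\phi\gamma$. The claim follows again.

As $\Gamma_1$ is Zariski dense, its adjoint representation over $\Q_p$ is absolutely
irreducible. By the claim, it is isomorphic to its composite with $\phi$. So $\phi$ extends to
an automorphism of the algebraic group $PGL_2$ over $\Q_p$, which is conjugation by some
$g\in PGL_2(\Q_p)$. Then $g^{-1}\lambda$ centralises $\Gamma_1$. It fixes the attracting end of
each non-trivial element of $\Gamma_1$, and these ends are dense in the boundary of $\tr$.
Hence $\lambda=g$.
\end{proof}

\section{Automorphisms of $\X$: Generalities}

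From now on, $p$ and $q$ are distinct odd primes with $q>2\sqrt p$. In particular $q\ge5$.
\medskip

\noindent\underline{Notation:}
\smallskip

Consider the quaternions $\alpha=a_0+a_1i+a_2j+a_3k$ with integer coefficients and norm $p$,
in which the parity of $a_0$ is opposite to that of $a_1$, $a_2$ and $a_3$. By Jacobi's four
square theorem there are $p+1$ of them up to sign. We call them the \emph{generators}.

Fix an isomorphism of the quaternions over $\F_q$ with $M_2(\F_q)$, and let $S$ be the image
of the set of generators in $PGL_2(q)$. Put $T=PSL_2(q)$. Let $G$ be $T$ if $p$ is a square mod
$q$, and $PGL_2(q)$ if not. The graph $\X$ has vertex set $G$, and $x$ is joined to $xs$ for
$s\in S$. We write $A$ for its automorphism group and $A_1$ for the stabiliser of the vertex 1.
$G$ is identified with the subgroup of left multiplications in $A$.

$\Omega\le PGL_2(q)$ is generated by the images of $1+i$, $1+j$ and $1+k$. It acts on pure
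quaternions as the rotation group of the cube, so $\Omega\cong\Sym(4)$. Its subgroup
$\Omega^+\cong\Alt(4)$ is the image of the Hurwitz units, and $V_4$ is its normal subgroup of
order 4. We have $\Omega^+\le T$, while $\Omega\le T$ only when $q\equiv\pm1$ mod 8.
\medskip

It is well known, and clear from the definition, that conjugation by $\Omega$ preserves $S$.
Thus $A$ contains
$$ B=G\rtimes\Omega. $$
These automorphisms are modular. The generators generate a lattice $\Gamma$ acting simply
transitively on the vertices of $\tr$, with $\X=\Gamma(q)\backslash\tr$, and $1+i$, $1+j$, $1+k$
normalise $\Gamma$ and fix a vertex.

\begin{lemma}\label{arith}
The $p+1$ generators have images in distinct cosets $s\Omega^+$, and $S\cap\Omega$ is empty.
\end{lemma}

\begin{proof}
Suppose that generators $\alpha$ and $\beta$ give the same coset. Then there is a Hurwitz unit
$u$ such that $\gamma=\bar\alpha\beta\bar u$ is scalar mod $q$. Write
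$2\gamma=x_0+x_1i+x_2j+x_3k$. The integers $x_1,x_2,x_3$ are divisible by $q$ and $2\gamma$ has
norm $4p^2$. So $x_0\equiv\pm2p$ mod $q^2$. Since $|x_0|\le2p$ and $4p<q^2$, we get $x_0=\pm2p$.
Thus $\gamma=\pm p$ and $\beta=\pm\alpha u$. In the Hurwitz order mod 2, $\alpha$ and $\beta$ are
equal and invertible. Hence $u\equiv1$ mod 2, so $u=\pm1$ and $\beta=\pm\alpha$.

If $s\in S\cap\Omega$, then all $\Omega$-conjugates of $s$ lie in $s\Omega^+$. By the first part,
the line spanned by the pure part of the corresponding generator is preserved by all rotations
of the cube. There is no such line.
\end{proof}

\begin{lemma}\label{sub}
A subgroup $H$ of $PGL_2(q)$ normalised by $\Omega$ either contains $T$ or is one of $1$, $V_4$,
$\Omega^+$ and $\Omega$.
\end{lemma}

\begin{proof}
By Dickson's list (d), $H\Omega$ equals $\Omega$ or contains $T$. Moreover $H$ is normal in
$H\Omega$.
\end{proof}

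The two lemmas show that $\langle S\rangle$ contains $T$, so that $\X$ is connected. If
$G\ne T$, it is bipartite with parts $T$ and $G\setminus T$.

They also dispose of $q=5$, when $p=3$. Then $G\cong\Sym(5)$ and $S$ consists of four
involutions outside $T$, so it is a minimal generating set of transpositions. For such a set,
Feng \cite{Fen06} showed that every graph automorphism fixing 1 is an automorphism of the
group. So $\Omega\le A_1\le PGL_2(5)$. As $S$ is not a whole conjugacy class, $A_1=\Omega$.
\emph{We assume from here on that $q\ge7$.}
\medskip

Let $A^+$ be the stabiliser in $A$ of the set of vertices $T$. It has index $|G:T|$ and contains
$A_1$. Choose a maximal proper block of imprimitivity $H\ni1$ for the action of $A^+$ on $T$.
Since $T$ acts regularly, $H$ is a subgroup of $T$. Since $A_1$ preserves $H$, it is normalised
by $\Omega$. So, by Lemma \ref{sub},
$$ H\in\{1,V_4,\Omega^+,\Omega\}. $$
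The images of $H$ under $A=GA_1$ are the cosets $gH$, which we call the \emph{blocks}. Let $K$
be the kernel of the action of $A$ on the blocks. Let $P$ be the primitive group induced by
$A^+$ on $T/H$, of degree
$$ n=q(q^2-1)/(2|H|). $$

As $H$ normalises $S$, the right multiplications by elements of $H$ form a subgroup $H_R$ of
$K$, which acts regularly on each block. Also, the neighbours of $x\in H$ are the $sx$ with
$s\in S$. So the blocks adjacent to $H$ are the $sH$. By Lemma \ref{arith}, they are different
from $H$ and their number is between $(p+1)/2$ and $p+1$.

\begin{lemma}\label{kernel}
$K=H_R$.
\end{lemma}

\begin{proof}
We must show that $K_1=K\cap A_1$ is trivial. As $K$ is normal in $A$ and $\X$ is connected, it
is enough to show that $K_1$ fixes the neighbours of 1. This is clear if they lie in distinct
blocks. By Lemma \ref{arith}, we are left with the case in which $H=\Omega$ and
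$$ U=\{u\in\Omega: u\ne1,\ su\in S\mbox{ for some }s\in S\} $$
is non-empty. This set lies in $\Omega\setminus\Omega^+$ and is closed under conjugation by
$\Omega$. So it either contains all the transpositions of $\Sym(4)$ or is the set of 4-cycles.

A block $sH$ meets $S$ in $\{s\}$ or in $\{s,su\}$ with $u\in U$. In the second case, distinct
$x,x'\in H$ have a common neighbour in $sH$ exactly when $x'=u^{\pm1}x$. Hence
\smallskip

\noindent (+) $\kappa(ux)\in\{u\kappa(x),u^{-1}\kappa(x)\}$ for all $\kappa\in K$, $u\in U$ and
$x\in H$.
\smallskip

\emph{Transpositions.} These generate $H$, so (+) shows that $K_1$ fixes $H$ pointwise. Thus $K$
acts on $H$, and so on each block, by right multiplications. Let $\kappa\in K_1$ act on $sH$ as
right multiplication by $h$. If $S\cap sH=\{s\}$, then $h=1$. Otherwise, for each $x\in H$,
$\kappa$ preserves the set $\{sx,sux\}$ of neighbours of $x$ in $sH$. So $xhx^{-1}\in\{1,u\}$ for
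all $x\in H$, and again $h=1$.
\smallskip

\emph{4-cycles.} The set of neighbours of $sx$ in $H$ is $\{x\}$ or $\{x,u^{-1}x\}$, and it
determines $x$ because $u^2\ne1$. So an element of $K$ that fixes a block pointwise does the same
to the adjacent blocks. Therefore $K$ acts faithfully on $H$.

Let $u_1,u_2,u_3$ be the images of $1+i,1+j,1+k$. They satisfy $u_1^au_2^b=u_3^{ab}u_1^a$ for
$a,b=\pm1$. For $\kappa\in K_1$, use (+) to write
$\kappa(u_\nu x)=u_\nu^{\epsilon_\nu(x)}\kappa(x)$ with $\epsilon_\nu(x)=\pm1$. Applying $\kappa$
to $u_1u_2x=u_3u_1x$, and noting that $\langle u_1\rangle\cap\langle u_3\rangle=1$, we find that
$\epsilon_1(u_2x)=\epsilon_1(x)$. Also $\epsilon_1(u_1x)=\epsilon_1(x)$, as $\kappa$ is injective.
Since $u_1$ and $u_2$ generate $H$, $\epsilon_1$ is constant. By symmetry so is $\epsilon_2$, and
these two signs determine $\kappa$. Hence $|K:H_R|\le4$.

Now $T$ acts on $K$ by conjugation and centralises $H_R$. Being simple, it fixes each of the at
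most four cosets $\kappa H_R$. So $t\mapsto\kappa^{-1}t\kappa t^{-1}$ is a homomorphism from $T$ to
$H_R$, and must be trivial. Thus $K_1$ commutes with $T$. It fixes every vertex in $T$, and so it
is trivial.
\end{proof}

We have $n\ge q(q^2-1)/24$ unless $H=\Omega$, in which case $q=7$ or $q\ge17$. Comparing with
$p<q^2/4$, we find that
\smallskip

\noindent (++) $n-1>p+1$, except when $q=7$, $H=\Omega$ and $n=7$.

\begin{lemma}\label{faithful}
$A^+/K\cong P$. If $G\ne T$, this group acts faithfully and primitively on the blocks in each part.
\end{lemma}

\begin{proof}
We may assume that $G\ne T$. Then $n>p+1$ in all cases, since $p$ is 3 or 5 when $q=7$. An element
of $G\setminus T$ normalises $A^+$ and exchanges the parts, so both actions are primitive. The kernel
of the action on $T/H$ therefore acts trivially or transitively on the blocks of the other part. If
it were transitive, $H$ would be adjacent to all $n$ of them, which is too many.
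\end{proof}

\section{Determination of the automorphism group}

We keep the notation of the last section. Three steps remain.

\begin{enumerate}
\item List the primitive groups on $T/H$ that contain $T$.
\item Use the valency of $\X$ to exclude those whose socle is not $T$.
\item Deduce that $A_1=\Omega$.
\end{enumerate}
\medskip

For the first step we need the following published results.

\begin{itemize}
\item[(i)] Let $\Alt(m)\le P\le\Sym(m)$ with $m\ge5$ and $m\ne6,8,10$. If $P$ is the product of two
subgroups not containing $\Alt(m)$, then for some $1\le k\le5$ one of them lies between $\Alt(m-k)$
and $\Sym(m-k)\times\Sym(k)$, and the other is transitive on $k$-subsets \cite[Theorem D]{LiPS90}.
\item[(ii)] $PSU_5(2)$ is not a product of two proper subgroups \cite[Theorem A]{LiPS90}. In the list
of all factorisations of the exceptional simple groups of Lie type \cite{HLS87}, no factor is
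$PSL_2(q)$ with $q$ prime.
\item[(iii)] A non-trivial projective representation of $T$ in characteristic other than $q$ has
dimension at least $(q-1)/2$ \cite{LS74}.
\item[(iv)] The least index $\mu(L)$ of a proper subgroup of a classical simple group $L$ is given in
\cite[Table 4]{GMPS15}. If the smallest natural module has dimension $d\ge11$, then
$\mu(L)\ge2^{d-2}$.
\item[(v)] For $d=11,12$, the only degree of a non-trivial irreducible character of $PSL_d(2)$ below
$10^5$ is $2^d-2$ \cite{TZ96}.
\end{itemize}

\noindent We also use the indices of the maximal subgroups of sporadic and small alternating groups
\cite{Atl85}, and the tables of primitive groups of degree less than 4096 (\cite[Appendix B]{DM96},
\cite{Ron05}, \cite{CQR11}).

\begin{lemma}\label{prim}
The socle $L$ of $P$ is $T$ or $\Alt(n)$, or else $H=1$, $L\cong T\times T$ and the point stabilisers
in $L$ are diagonal subgroups.
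\end{lemma}

\begin{proof}
We apply the O'Nan--Scott theorem \cite[Ch.~4]{DM96}. The prime $q$ divides $n$ exactly once, so $n$ is
not a proper power. An affine group of prime degree is soluble. So either $L$ is non-abelian simple,
or $L=F\times F$ is of diagonal type with $n=|F|$. In both cases $P/L$ is soluble, so $T\le L$. In the
second, $T$ embeds in $F$ and $|F|=n\le|T|$, which gives the last alternative of the lemma.

Suppose then that $L$ is simple and $L\ne T$. As $T$ is transitive, $L=TL_x$ for a point $x$. The
exceptional groups of Lie type are excluded by (ii).
\smallskip

\emph{Alternating groups.} Let $L=\Alt(m)$, so that $m\ge q$. If $m$ is 8 or 10, then $q=7$ and $n$ is
7, 14, 42 or 168. None of these is a primitive degree for this socle. Otherwise we apply (i) to
$P=TP_x$. The first of the two factors described there cannot be $T$, since that would give
$T=\Alt(m-k)$ with $m-k\ge7$. So $P$ acts on $k$-subsets, and $T$ is transitive on them. If $k=1$,
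then $L=\Alt(n)$.

If $2\le k\le5$, then $T$ is transitive on pairs, and so is 2-transitive, being of even order. Hence
$m=q+1$, or $m=q\in\{7,11\}$. Let $m=q+1$. For $k=2$, $H$ would be dihedral of order $q-1\ge6$. For
$k=3,4,5$, its order would be
$$ 3,\qquad \frac{12}{q-2},\qquad \frac{60}{(q-2)(q-3)} $$
respectively. None of these is possible. For $m=q$, comparing degrees leaves only the 55 pairs and
the 165 triples from 11 points. The stabiliser in $T$ of a pair contains $\Sym(3)$, so it is not
$\Alt(4)$. And $T$ is not transitive on triples, as it preserves a $2$-$(11,5,2)$ design whose blocks
contain only 110 of them.
\smallskip

\emph{Sporadic groups and the Tits group.} Compare the primitive degrees with the possible values of
$n$, for each prime $q\ge7$ dividing $|L|$. The only matches are $M_{11}$, with $q=11$ and $n=55$ or
165, and $M_{23}$, with $q=23$ and $n=253$ or 506. The first two are the actions on pairs and triples
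just excluded. The others do not occur, because $PSL_2(23)$ has no faithful action on 23 points.
\smallskip

\emph{Classical groups in characteristic $q$.} Since $\mu(L)\le n<q^3/2$, (iv) shows that $L$ is
$PSL_2(q^2)$ or $PSL_3(q)$. The order of $L_x$ is at least $q(q^2+1)$ or $2q^2(q^3-1)/3$ respectively.
By the lists of subgroups in \cite[II.8]{Hup67} and \cite{Mit11}, a proper subgroup this large lies in
a parabolic subgroup. Then $n$ is divisible by $q(q^2+1)$ or $q(q^2+q+1)$, and so exceeds $|T|$.
\smallskip

\emph{Classical groups in other characteristics.} By (iii), the smallest natural module has dimension
$d\ge(q-1)/2$. For $q\le19$ the possible degrees are as follows.
$$ \begin{array}{c|l}
q & n\\ \hline
7 & 7,\ 14,\ 42,\ 168\\
11 & 55,\ 165,\ 660\\
13 & 91,\ 273,\ 1092\\
17 & 102,\ 204,\ 612,\ 2448\\
19 & 285,\ 855,\ 3420
\end{array} $$
In these degrees, the only such socle in the tables, apart from $PSL_3(2)\cong T$, is $PSU_5(2)$ in
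degree 165. It is excluded by (ii).

For $q\ge37$, (iv) gives $\mu(L)\ge2^{(q-5)/2}>|T|$. For $q=23,29,31$, the condition $\mu(L)\le|T|$
leaves only the symplectic and orthogonal groups over $\F_2$ with $(q,d)=(23,12)$ or $(29,14)$, and
$PSL_d(2)$ with $q=23$ and $d=11$ or 12. The former have order prime to $q$. For the latter,
$n\ge2047$ forces $n=6072$. But (v), applied to the permutation character, shows that $n-1$ is a
multiple of $2^d-2$, and so is even.
\end{proof}

\begin{lemma}\label{socle}
The socle of $P$ is $T$.
\end{lemma}

\begin{proof}
By Lemma \ref{faithful}, the socle $L$ acts on the set of all blocks, preserving adjacency. If
$G\ne T$, its actions on the two parts differ by an automorphism of $L$, and so are of the same type.

Suppose that $L\cong T\times T$, so that the blocks are single vertices. Their stabilisers are
diagonal subgroups, which are distinct for distinct vertices in the same part. So the vertex 1 has a
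neighbour with a different stabiliser. The intersection of the two stabilisers is isomorphic to the
centraliser in $T$ of a non-trivial element of $\Aut(T)=PGL_2(q)$, and has order at most $q+1$. Then 1
has at least $q(q-1)/2>p+1$ neighbours, which is false.

Suppose that $L=\Alt(n)$. As $n\ge7$, the stabiliser of the block $H$ has orbits of lengths 1 and
$n-1$ on the blocks of each part. Since $H$ is adjacent to at least two blocks, it is adjacent to at
least $n-1$. By (++), we must have $q=n=7$ and $H=\Omega$.

In this last case, let $E$ be the final term of the derived series of $A^+$. It contains $T$. By
Lemma \ref{kernel}, $K\cong\Sym(4)$, which has soluble automorphism group and trivial centre. So $E$
centralises $K$ and meets it trivially, whence $E\cong\Alt(7)$. The stabiliser in $E$ of the block $H$
is $\Alt(6)$. It commutes with $H_R$, so it acts on $H$ by left multiplications, through a
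homomorphism $\Alt(6)\to\Sym(4)$. This homomorphism is trivial. But the stabiliser contains the
subgroup $H$ of $T$, which acts regularly on the block. This is a contradiction.
\end{proof}

For the third step, Lemmas \ref{kernel} and \ref{socle} show that $KT=H_R\times T$ is normal in $A^+$.
So is $T$, the final term of its derived series. Conjugation gives a homomorphism from $A_1$ to
$\Aut(T)=PGL_2(q)$. An element of its kernel fixes every vertex in $T$. It lies in $K$ by Lemma
\ref{faithful}, and so is trivial by Lemma \ref{kernel}. Thus $A_1$ is identified with a subgroup of
$PGL_2(q)$ containing $\Omega$. Its order is
$$ |A_1|=|A^+|/|T|=|H|\,|P|/|T|\le48, $$
so it does not contain $T$. By Lemma \ref{sub}, $A_1=\Omega$. Together with the case $q=5$, this proves

\begin{theorem}\label{main}
Let $p$ and $q$ be distinct odd primes with $q>2\sqrt p$. Then $\Aut(\X)=G\rtimes\Omega$, of order
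$24|G|$. Explicitly, the automorphisms of $\X$ are the maps
$$ x\mapsto g\,\omega x\omega^{-1}\qquad(g\in G,\ \omega\in\Omega), $$
and all of them are modular.
\end{theorem}
\medskip

{\it Remarks:}
\begin{enumerate}
\item $\X$ is edge-transitive exactly when $p\in\{3,5,7,11,23\}$. By the theorem, edge-transitivity
means that $S$ is one $\Omega$-orbit or two mutually inverse orbits. One orbit requires $p+1\mid24$,
and listing the generators shows that it occurs for these five primes. Two inverse orbits require that
no rotation of the cube negates the pure part of a generator. Both orbits then have length 24, so
$p=47$. But for $p=47$ there are generators with $a_0=2$ and with $a_0=6$.
\item Some hypothesis on $q$ is needed. For $p=5$ and $q=3$, $S$ is the class of 4-cycles in
$PGL_2(3)\cong\Sym(4)$, and $x\mapsto x^{-1}$ is an automorphism outside $B$.
\item Let $\cO=\mathrm{End}(E_0)[1/p]$ for a supersingular elliptic curve $E_0$ in characteristic
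$\ell\nmid pN$, and let $\Gamma=\cO^\times/\Z[1/p]^\times$. Then $\Gamma(N)\backslash\tr$ is a component
of the $p$-isogeny graph of supersingular curves with a basis of the $N$-torsion given up to scalars.
So Theorem \ref{large} applies to these graphs, for fixed $p$ and $\ell$. Our arguments need a large
group of known automorphisms, and they give nothing for the graphs without level structure that are
considered in \cite{May23}.
\end{enumerate}

\end{document}
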